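\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\pt}[4]{{#1}{#2}{#3}{#4}}
\newcommand{\T}{\mathcal{T}}

\title{Uncrossed edges and enumeration of crossing-maximal drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A simple drawing of the complete graph $K_n$ is \emph{crossing-maximal} if it has $\binom n4$ crossings, the largest number possible. Harborth and Mengersen conjectured that every such drawing has an uncrossed edge. We prove this conjecture. In fact, for $n\geq 4$ there are always two disjoint uncrossed edges, and for $n\geq 7$ there need not be a third uncrossed edge. We also show that the number of crossing-maximal drawings of $K_n$, up to weak isomorphism, is $2^{n\log_2 n+O(n)}$, which settles a problem raised by Kyn\v cl. Both results follow from a decomposition of every crossing-maximal drawing along a binary tree.
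\end{abstract}

\section{Introduction}

A drawing of a graph in the plane is \emph{simple} if any two edges share at most one point, which is a common endpoint or a proper crossing. An edge that crosses no other edge is \emph{uncrossed}. Four vertices of a simple drawing span at most one crossing, so a simple drawing of $K_n$ has at most $\binom n4$ crossings. If equality holds, the drawing is called \emph{crossing-maximal}. The best known examples are the \emph{convex} drawing $C_n$, formed by the sides and diagonals of a convex polygon, and the \emph{twisted} drawing $T_n$, in which the crossing pair spanned by $i<j<k<l$ consists of $il$ and $jk$. By a theorem of Pach, Solymosi, and T\'oth \cite{PST}, every sufficiently large simple drawing of a complete graph contains a subdrawing with the crossing pairs of $C_n$ or of $T_n$.

The study of uncrossed edges goes back to Ringel \cite{R}, who showed that a simple drawing of $K_n$ has at most $2n-2$ of them. In 1974, Harborth and Mengersen \cite{HM74} proved that there is always an uncrossed edge if $n\leq 7$, and that there may be none if $n\geq 8$. They conjectured that a drawing with the largest possible number of crossings must nevertheless leave some edge uncrossed (see \cite[Conjecture 5.11]{BS}). Bergold and Scheucher \cite{BS} verified the conjecture for $n\leq 16$ with a SAT solver. We prove it for all $n$, without using their computation, and we determine the minimum number of uncrossed edges for every $n\geq 7$.

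\begin{theorem}\label{uncrossed}
For $n\geq 4$, every crossing-maximal drawing of $K_n$ has two uncrossed edges with no common endpoint. For every $n\geq 7$, there is a crossing-maximal drawing of $K_n$ with exactly two uncrossed edges.
\end{theorem}

Two drawings of $K_n$ are \emph{weakly isomorphic} if some bijection between their vertex sets preserves the crossing pairs of edges. In \cite{HM92}, Harborth and Mengersen constructed $2^{\Omega(\sqrt n)}$ crossing-maximal drawings of $K_n$, no two of which are weakly isomorphic. Kyn\v cl \cite{K13} noted that their construction yields $2^{n\log n-O(n)}$ such drawings, and raised the problem of finding the true order of growth. (All logarithms are binary.) The upper bound given in \cite{K13} is $2^{n^2\alpha(n)^{O(1)}}$, where $\alpha$ is the inverse Ackermann function, and it counts all simple drawings of $K_n$. We show that the lower bound is correct, including the leading constant in the exponent.

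\begin{theorem}\label{count}
Up to weak isomorphism, there are $2^{n\log n+O(n)}$ crossing-maximal drawings of $K_n$.
\end{theorem}

Both theorems rest on a structural result. Let $V$ be the vertex set of a drawing. A nonempty proper subset $Q\subset V$ is a \emph{cluster} if no edge with both endpoints in $Q$ crosses an edge with both endpoints in $\overline Q=V\setminus Q$. Thus, a cluster of size two is the same thing as an uncrossed edge. A tree is \emph{binary} if all of its non-leaf vertices, called \emph{nodes}, have degree three.

\begin{theorem}\label{tree}
For every crossing-maximal drawing of $K_n$ with $n\geq 3$, there is a binary tree $\T$ with leaf set $V$ such that every edge of $\T$ divides $V$ into two clusters.
\end{theorem}

The constructions needed for Theorems \ref{uncrossed} and \ref{count} are described in Section \ref{secdouble}. Section \ref{sectools} collects properties of drawings with at most six vertices. We use them in Section \ref{seccut} to divide a drawing into two parts, as seen from one vertex. In Section \ref{sectree}, we iterate this step and prove Theorems \ref{tree} and~\ref{uncrossed}. The upper bound in Theorem \ref{count} is proved in Section \ref{seccount}, and the last section contains a few remarks.

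\section{Doubling a vertex}\label{secdouble}

The \emph{rotation} $\pi_v$ at a vertex $v$ is the clockwise cyclic order of the edges at $v$, written as a cyclic order of the other vertices. The rotations of a simple drawing of $K_n$ determine its crossing pairs \cite{PT,K09}. Conversely, the crossing pairs determine the rotations, up to reversing all of them \cite{Gi,K09}.

We use the following standard operation. Let $x$ be a vertex of a crossing-maximal drawing, and write $\pi_x=(a_1,\ldots,a_k)$, with any choice of $a_1$. Take a small disk around $x$, and let $p_i$ be the point where $xa_i$ leaves it. Erase the drawing inside the disk, and place two vertices $x,x'$ on its boundary, in the cyclic order $x,x',p_1,\ldots,p_k$. Join $x$ to $x'$ by a chord. Join each of them to $a_i$ by a chord ending near $p_i$, continued along the old edge, so that $xa_i$ and $x'a_i$ do not cross. We say that $x$ has been \emph{doubled between $a_k$ and $a_1$}.

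The edges $xa_i$ and $x'a_j$ cross exactly when $i<j$, so the new drawing is crossing-maximal. The edge $xx'$ is uncrossed, and an old edge not incident to $x$ is crossed if and only if it was crossed before. If $xa_1$ and $xa_k$ were both crossed, then $xx'$ is the only uncrossed edge at $x$ or $x'$.

\medskip

For the second statement of Theorem \ref{uncrossed}, start with $T_5$. Its crossing pairs and rotations are
\begin{equation}\label{t5}
\begin{gathered}
14\times 23,\qquad 15\times 23,\qquad 15\times 24,\qquad 15\times 34,\qquad 25\times 34,\\
\pi_1=(5,4,3,2),\ \ \pi_2=(1,5,4,3),\ \ \pi_3=(1,2,5,4),\ \ \pi_4=(1,2,3,5),\ \ \pi_5=(1,2,3,4).
\end{gathered}
\end{equation}
The uncrossed edges are $12,13,35,45$. After doubling $1$ between $5$ and $4$, they are $11',35,45$. After doubling $5$ between $1$ and $1'$, they are $11'$ and $55'$. We now have seven vertices. Doubling an endpoint of an uncrossed edge between two crossed edges adds a vertex, and again leaves exactly two uncrossed edges, which are disjoint.

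\medskip

For completeness, we also derive the known lower bound \cite{HM92,K13} in Theorem \ref{count}. Start with an edge $v_1v_2$ and, for $k=2,\ldots,n-1$, create $v_{k+1}$ by doubling $v_k$ in one of the $k-1$ possible places. This gives $(n-2)!$ different systems of rotations on $v_1,\ldots,v_n$. In the subdrawing on $v_1,\ldots,v_{k+1}$, the vertex $v_k$ is one of the two neighbors of $v_{k+1}$ in $\pi_{v_1}$. Hence, if the labels are erased, there are at most $n^22^n$ ways to restore them. Allowing for reflection, we get at least $(n-2)!/(n^22^{n+1})=2^{n\log n-O(n)}$ weak isomorphism classes.

\section{Tools from small drawings}\label{sectools}

From now on, we fix a crossing-maximal drawing with vertex set $V$. We rely on the well-known classification of the simple drawings of $K_4$ and $K_5$ (see, e.g., \cite{A,K13}): up to a homeomorphism of the sphere, any four vertices of our drawing span $C_4$, and any five span $C_5$ or $T_5$. In $C_n$, every rotation is a restriction of the cyclic order $(1,\ldots,n)$. The drawing $T_5$ is described by (\ref{t5}), and it has the symmetry $i\mapsto 6-i$.

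\subsection{The view from one vertex}

Let $v\in V$. We say that a pair $ab$ \emph{covers} $c$, with respect to $v$, if the edge $ab$ crosses $vc$. In every triple $\{a,b,c\}\subset V\setminus\{v\}$, exactly one vertex is covered by the other two. We call it the \emph{middle} of the triple and denote it by $m_v(a,b,c)$. The other two vertices form the \emph{long pair} of the triple. A \emph{top pair} of $W\subset V\setminus\{v\}$ is a pair in $W$ that covers all other vertices of $W$. We drop the reference to $v$ when there is no danger of confusion.

\begin{lemma}\label{four}
Every four-element subset of $V\setminus\{v\}$ has exactly one top pair $xy$. Moreover, the other two vertices can be named $z,z'$ so that one of the following holds.
\begin{itemize}
\item[(i)] The pair $xy$ separates $z$ from $z'$ in $\pi_v$, and we have both $m(x,z,z')=z$ and $m(z,z',y)=z'$.
\item[(ii)] The order in $\pi_v$ is $(x,z,z',y)$ or its reverse, and $m(x,z,z')=z$ or $m(z,z',y)=z'$.
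\end{itemize}
\end{lemma}

\begin{proof}
Up to symmetry, there are four cases.
$$\begin{array}{c|c|c|c|c|c}
\text{drawing} & v & x,z,z',y & m(x,z,z') & m(z,z',y) & \text{alternative}\\ \hline
C_5 & 5 & 1,2,3,4 & 2 & 3 & \text{(ii)}\\
T_5 & 1 & 2,5,4,3 & 5 & 5 & \text{(ii)}\\
T_5 & 2 & 5,4,3,1 & 5 & 3 & \text{(ii)}\\
T_5 & 3 & 1,2,4,5 & 2 & 4 & \text{(i)}
\end{array}$$
In each of them, $xy$ is the only pair that is long in two triples.
\end{proof}

\begin{lemma}\label{top}
Every set $W\subset V\setminus\{v\}$ with $|W|\geq 2$ has exactly one top pair.
\end{lemma}

\begin{proof}
Uniqueness follows from the cases $|W|\leq 4$. Let $W$ be a smallest set with no top pair, so that $k=|W|\geq 5$. For $w\in W$, the top pair $e_w$ of $W\setminus\{w\}$ does not cover $w$. For distinct $w,w'$, we have $w\in e_{w'}$ or $w'\in e_w$. Otherwise, both pairs would be the top pair of $W\setminus\{w,w'\}$, and $e_w=e_{w'}$ would cover $w$. Hence, $\binom k2\leq 2k$. It follows that $k=5$, and that the relation $w'\in e_w$ is the regular tournament on five vertices. So we can identify $W$ with $\mathbb Z_5$ in such a way that $e_i=\{i+1,i+2\}$.

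Now $e_{i+2}$ covers $i+1$, and $e_{i+1}$ covers $i+4$. Apply Lemma \ref{four} to $W\setminus\{i\}$, with $x=i+1$ and $y=i+2$. Since $m(x,z,z')=x$, alternative (ii) holds with $z'=i+4$ and $z=i+3$. Thus, neither $\{i+1,i+4\}$ nor $\{i+2,i+3\}$ is a consecutive pair in the restriction of $\pi_v$ to $W$. As $i$ varies, these are all ten pairs in $W$, which is absurd.
\end{proof}

A \emph{$v$-cut} of $W\subset V\setminus\{v\}$ is a partition of $W$ into two nonempty parts, such that no pair in one part covers a vertex of the other. Two disjoint sets \emph{alternate} in a cyclic order if some pair from the first set separates some pair from the second.

\begin{lemma}\label{apart}
If $(A,B)$ is a $v$-cut of $A\cup B$, then no edge within $A$ crosses an edge within $B$, and $A$ and $B$ do not alternate in $\pi_v$.
\end{lemma}

\begin{proof}
Let $a,a'\in A$ and $b,b'\in B$. In $C_5$ and in $T_5$, of any two crossing edges, at least one has a second crossing. Hence, $aa'$ does not cross $bb'$. So the closed curves formed by the triangles $vaa'$ and $vbb'$ meet only at $v$. By the Jordan curve theorem, they cannot cross there.
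\end{proof}

Suppose that $W\subset V\setminus\{v\}$ is linearly ordered. As in \cite{PST}, we classify its triples by the position of the crossed edge at $v$. For $a<b<c$, the \emph{sign} $[abc]$ is $-$, $0$, or $+$, according as the middle is $a$, $b$, or $c$. A \emph{gap} is a place between two consecutive elements of $W$. A triple of sign $-$ \emph{blocks} the gaps between $a$ and $b$, and a triple of sign $+$ blocks those between $b$ and $c$. A gap is \emph{free} if no triple blocks it, that is, if its two sides form a $v$-cut.

The \emph{pattern} of $a<b<c<d$ is the word $[abc][abd][acd][bcd]$. If the order \emph{follows $\pi_v$}, that is, if it is obtained by reading $\pi_v$ from some point in either direction, then Lemma \ref{four} leaves only the following patterns.
\begin{equation}\label{patterns}
\begin{array}{c|ccccc}
\text{top pair} & \multicolumn{5}{c}{\text{patterns}}\\ \hline
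ad & \pt 0000 & \pt 000- & \pt 000+ & \pt -000 & \pt +000\\
ab & \pt ++00 & \pt ++-0 & \pt +++0 & \pt +++- & \pt ++++\\
cd & \pt 00-- & \pt 0+-- & \pt 0--- & \pt +--- & \pt ----\\
bc & \pt -0++ & \pt -+++ & \pt --++ & \pt ---+ & \pt --0+\\
ac & \pt 00++ & \pt 0++- & & & \\
bd & \pt --00 & \pt +--0 & & &
\end{array}
\end{equation}
Whenever we infer a pattern from some of its signs, we are consulting this list.

\subsection{The view from two vertices}

Let $v,x\in V$ and $U\subset V\setminus\{v,x\}$, and suppose that $vx$ crosses no edge within $U$. For $a,b\in U$, write $a\prec b$ if $va$ crosses $xb$, that is, if $m_v(x,a,b)=a$. Exactly one of $a\prec b$ and $b\prec a$ holds. Order $U$ by reading $\pi_v$ from $x$. Color a pair in $U$ red if $\prec$ agrees with this order, and blue otherwise. We call this the \emph{$vx$-coloring} of $U$. In a triple that is not monochromatic, the pair whose color differs from the other two is called \emph{odd}.

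\begin{lemma}\label{two}
The $vx$-coloring has the following properties.
\begin{itemize}
\item[(a)] If $\{a,b,c\}$ is monochromatic, then $m_v(a,b,c)=m_x(a,b,c)$. If it has an odd pair $a\prec b$, then $m_v(a,b,c)=a$ and $m_x(a,b,c)=b$, and we have $a\prec c$ if and only if $b\prec c$.
\item[(b)] If $ab$ has one color and $ac,ad,bc,bd$ have the other, then $cd$ covers both or neither of $a,b$.
\item[(c)] If $ta,tb$ have one color and $ab,ac,bc,tc$ have the other, then $ab$ does not cover $c$.
\item[(d)] Neither color class contains an induced path on four vertices.
\end{itemize}
In (b) and (c), covering is meant with respect to $v$.
\end{lemma}

\begin{proof}
(a) In the drawing on $\{v,x,a,b,c\}$, the edge $vx$ is uncrossed. Up to symmetry and to exchanging $v$ and $x$, there are three cases.
$$\begin{array}{c|c|c|c|c|c|c}
\text{drawing} & v,x & \text{order} & \prec & \text{odd pair} & m_v & m_x\\ \hline
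C_5 & 1,2 & 3,4,5 & 3\prec4\prec5 & \text{none} & 4 & 4\\
T_5 & 1,2 & 5,4,3 & 5\prec4\prec3 & \text{none} & 5 & 5\\
T_5 & 1,3 & 2,5,4 & 5\prec4\prec2 & 45 & 5 & 4
\end{array}$$
In each case, reading $\pi_x$ from $v$ gives the same order. Exchanging $v$ and $x$ therefore reverses $\prec$ and swaps the colors, which does not affect the statement. Note that, by (a), an odd pair is never long.

(b) Suppose that $cd$ covers $b$ but not $a$. Then $cd$ is not odd in $\{b,c,d\}$, so both triples containing $cd$ are monochromatic. Their middles are the same for $v$ and $x$. Exchanging $v$ and $x$ if necessary, we may therefore assume that $a\prec b$. The long pairs of $\{a,b,c\}$, $\{a,b,d\}$, and $\{b,c,d\}$ are then $bc$, $bd$, and $cd$, while that of $\{a,c,d\}$ contains $a$. So there is no top pair, contradicting Lemma \ref{four}.

(c) Suppose that $ab$ covers $c$. As $\{a,b,c\}$ is monochromatic, this holds for both $v$ and $x$, so neither $ac$ nor $bc$ is the top pair of $\{t,a,b,c\}$. Each of $ab,ta,tb$ is odd in some triple. Hence, the top pair is $tc$, for both $v$ and $x$. This gives $m_v(t,a,c)=m_x(t,a,c)$, contradicting (a).

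(d) Let $abcd$ be such a path. The odd pairs of its four triples are $ac,ab,cd,bd$, so the top pair is $ad$ or $bc$. By (a), the first case requires $b\prec a$ and $c\prec d$, and the second requires $a\prec c$ and $d\prec b$. Both are excluded by the last assertion of (a), which gives
$$a\prec b\iff c\prec b\iff c\prec d\qquad\text{and}\qquad a\prec c\iff a\prec d\iff b\prec d.$$
This completes the proof.
\end{proof}

\begin{lemma}\label{three}
Suppose that $vx$ crosses no edge within $\{a,b,c,d\}$, and that $vd$ and $xd$ cross no edge within $\{a,b,c\}$. Then two of the vertices $m_v(a,b,c)$, $m_x(a,b,c)$, $m_d(a,b,c)$ coincide.
\end{lemma}

\begin{proof}
Suppose that they are $a$, $b$, $c$, respectively, and consider the $vx$-coloring of $\{a,b,c,d\}$. The pair $ab$ is odd in $\{a,b,c\}$. Since $d$ is never a middle for $v$ or $x$, no pair containing $d$ is odd. Hence, $da,db,dc$ have the same color. The edge $ab$ crosses $cd$, but it covers neither $c$ nor $d$, for $v$ or for $x$. By Lemma \ref{apart}, for each of $v$ and $x$, the pair $cd$ covers at least one of $a,b$.

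If $da$ has the color of $ab$, then $ac$ is odd in $\{a,c,d\}$ and $bc$ is odd in $\{b,c,d\}$. Since $a\prec c$ if and only if $b\prec c$, the vertex $c$ is the middle of both triples for one of $v,x$. This is a contradiction.

Otherwise, $ab$ is odd also in $\{a,b,d\}$, so $m_v(a,b,c)=m_v(a,b,d)$. By Lemma \ref{two}(b), the edge $cd$ crosses both $va$ and $vb$, in addition to $ab$. Hence, $\{v,a,b,c,d\}$ spans $T_5$, with $cd=15$. As $ab$ has only one crossing in this drawing, $ab=24$ and $v=3$. But $m_3(1,2,4)\neq m_3(2,4,5)$.
\end{proof}

\section{Cuts with respect to a vertex}\label{seccut}

The aim of this section is to prove the following.

\begin{theorem}\label{cut}
For every vertex $v$, every set $W\subset V\setminus\{v\}$ with $|W|\geq 2$ has a $v$-cut.
\end{theorem}

We grow the two parts from the two vertices of the top pair. Throughout the process, every pair with one vertex in each part covers all vertices that have not been assigned. The next lemma carries this out when the unassigned vertices are consecutive around $v$.

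\begin{lemma}\label{grow}
Let $W=L\cup I\cup F$ be ordered following $\pi_v$, where $L<I<F$. Suppose that $(L,F)$ is a $v$-cut of $L\cup F$, and that $[lzf]=0$ for all $l\in L$, $z\in I$, and $f\in F$. Then $W$ has a free gap between $L$ and $F$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, the case $I=\emptyset$ being trivial. The letters $l$ and $f,f'$ will always denote elements of $L$ and $F$, respectively. Call $u<w$ in $I$ a \emph{left pair} if $[luw]=-$ for some $l$, and call $c<d$ in $I$ a \emph{right pair} if $[cdf]=+$ for some $f$. Reversing the order exchanges $L$ with $F$, and left pairs with right pairs, so every statement below has a mirror image.

A vertex $d\in I$ is \emph{movable} if
\begin{itemize}
\item[(M1)] there are no $l<a<d\leq z$ with $z\in I$ and $[laz]=+$ (here $a$ may lie in $L$ or in $I$), and
\item[(M2)] there is no left pair $u<w$ with $w\geq d$.
\end{itemize}
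If $d$ is movable, then transferring $\{z\in I:z\geq d\}$ to $F$ preserves the hypotheses, and we are done by induction. The same applies to a vertex that is movable in the reversed order.

We start with three observations. First, for $z<z'$ in $I$, the pattern of $(l,z,z',f)$ lies in the first row of (\ref{patterns}). Hence,
\begin{equation}\label{either}
[lzz']=0\quad\text{or}\quad [zz'f]=0.
\end{equation}
Second,
\begin{equation}\label{likeI}
\text{if $l<a<z$, $z\in I$, and $[laz]=+$, then $[laf]=0$ for all $f$.}
\end{equation}
For $a\in I$, this is a hypothesis. For $a\in L$, the pattern of $(l,a,z,f)$ is $\pt +000$ or $\pt ++00$, and the latter is impossible because $(L,F)$ is a $v$-cut. Third,
\begin{equation}\label{first}
\text{if $c<d$ is a right pair, then $[lcz]=0$ for all $l$ and all $z\in I$ with $z\geq d$.}
\end{equation}
For $z=d$, this follows from (\ref{either}). Let $z>d$ and $[cdf]=+$, and suppose that $[lcz]\neq 0$. Then $[czf]=0$ by (\ref{either}), so $(c,d,z,f)$ has pattern $\pt ++00$. Now $[lcd]=0$ and $[cdz]=+$, so $(l,c,d,z)$ has pattern $\pt 000+$ or $\pt 00++$. In both cases $[lcz]=0$, a contradiction.

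\begin{claim}\label{c1}
Fix $c\in I$ and $f$, and suppose that $d$ is the smallest vertex of $I$ with $d>c$ and $[cdf]=+$. Then $[adf]=+$ whenever $c\leq a<d$, and $d$ satisfies (M1).
\end{claim}

\begin{proof}
For $c<a<d$, we have $[caf]\neq +$. So the pattern of $(c,a,d,f)$ is $\pt -0++$, $\pt --++$, or $\pt 00++$, and $[adf]=+$. In proving (M1), we may therefore replace $c$ by the immediate predecessor of $d$.

Suppose that $l<a<d\leq z$ violate (M1). By (\ref{first}), we have $[lcd]=[lcz]=0$, and in particular $a<c$. The pattern of $(l,a,c,z)$ is $\pt ++00$, so $[lac]=+$ and $[acz]=0$. Consequently, the pattern of $(l,a,c,d)$ is $\pt ++00$ or $\pt +000$.

In the first case, $[lac]=[lad]=+$, while $[lcd]=[lcf]=[ldf]=0$ and, by (\ref{likeI}), $[laf]=0$. So the $vl$-coloring of $\{a,c,d,f\}$ is defined. By Lemma \ref{two}(c), the pair $cd$ does not cover $f$, a contradiction.

In the second case, $[lad]=[acd]=0$, and hence $z>d$. The pattern of $(l,a,d,z)$ is $\pt 0+--$ or $\pt 0++-$, so $[ldz]\neq 0$ and $[adz]=-$. Then $(a,c,d,z)$ has pattern $\pt 00--$, which gives $[cdz]=-$. Also, $[dzf]=0$ by (\ref{either}). Thus, the pattern of $(c,d,z,f)$ starts with ${-}{+}$ and ends with $0$. There is no such pattern.
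\end{proof}

\begin{claim}\label{c2}
If $u<w$ is a left pair and $c<d$ is a right pair, then $u<d$.
\end{claim}

\begin{proof}
Suppose that $c<d\leq u<w$, with $[luw]=-$ and $[cdf]=+$. By (\ref{first}) and its mirror image,
$$[lcu]=[lcw]=[cwf]=[uwf]=0.$$
So $(l,c,u,w)$ has pattern $\pt 00--$, and then $(c,u,w,f)$ has pattern $\pt -000$ or $\pt --00$. In the latter case, the $vf$-coloring of $\{l,c,u,w\}$ is defined, and $cu$ is the only pair of its color. Since $lw$ covers $c$ but not $u$, this contradicts Lemma \ref{two}(b). Hence, $[cuf]=0$, and in particular $d<u$. Now $(c,d,u,f)$ and $(c,d,w,f)$ both have pattern $\pt ++00$, so $cd$ is a top pair of $\{c,d,u,w\}$. By symmetry, so is $uw$, contradicting Lemma \ref{four}.
\end{proof}

\begin{claim}\label{c3}
Assume that there are no left pairs. Fix $f<f'$, and suppose that $d$ is the smallest vertex of $I$ covered by $ff'$. Then $d$ satisfies (M1).
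\end{claim}

\begin{proof}
Let $l<p<q$ with $q\in I$ and $[lpq]=+$. By (\ref{likeI}), and since $[lff']\neq -$, Lemma \ref{two}(b) applies to the $vl$-coloring of $\{p,q,f,f'\}$. So $ff'$ covers both or neither of $p,q$.

Suppose that $l<a<d\leq z$ violate (M1). The pair $ff'$ does not cover $a$, by the choice of $d$ or because $a\in L$. Hence, it does not cover $z$, and so $z>d$. It also follows that $[lad]\neq +$ and $[ldz]\neq +$. As $[laz]=+$, the pattern of $(l,a,d,z)$ must be $\pt 0+--$. But then $d<z$ is a left pair.
\end{proof}

We can now finish the proof of the lemma. Suppose first that there are no left pairs, so that (M2) always holds. If there is a right pair, or if a pair in $F$ covers a vertex of $I$, then Claim \ref{c1} or Claim \ref{c3} provides a movable vertex. Otherwise, $(L\cup I,F)$ is a $v$-cut. The case with no right pairs is symmetric.

Suppose, finally, that there are pairs of both kinds. Choose $l$ and $u<w$ in $I$ with $[luw]=-$, so that $w$ is as large as possible and, subject to this, $u$ is as large as possible. Choose $f$ and $c<d$ in $I$ with $[cdf]=+$, so that $c$ is as small as possible and, subject to this, $d$ is as small as possible. If $w<d$, then $d$ is movable, by Claim \ref{c1}. If $u<c$, then $u$ is movable in the reversed order. Otherwise, Claim \ref{c2} gives $c\leq u<d\leq w$. By Claim \ref{c1} and its mirror image, $[udf]=+$ and $[lud]=-$. This contradicts (\ref{either}).
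\end{proof}

\begin{proof}[Proof of Theorem \ref{cut}]
Let $xy$ be the top pair of $W$, given by Lemma \ref{top}. In $\pi_v$, it divides the rest of $W$ into two \emph{sides} $Z_1,Z_2$, possibly empty. Order $W_i=Z_i\cup\{x,y\}$ from $x$ to $y$, following $\pi_v$. By Lemma \ref{grow}, with $L=\{x\}$ and $F=\{y\}$, each $W_i$ has a free gap. We will merge the two orders and find a gap that is free in both.

For $a,c$ on different sides, set $a<c$ if $m(x,a,c)=a$. By Lemma \ref{four}(i), exactly one of $a<c$ and $c<a$ holds, and $a<c$ if and only if $m(a,c,y)=c$. So the roles of $x$ and $y$ are symmetric. Let $a<b$ lie on one side and $c$ on the other. Up to reversal, $\pi_v$ reads $(x,a,b,y,c)$. Consider the pattern of $(x,a,b,c)$, taken in this order. Its second sign is $0$ if $a<c$, and $+$ otherwise. Its third sign is $0$ if $b<c$, and $+$ otherwise.

\begin{itemize}
\item If $b<c$ and $c<a$, the pattern is $\pt ++00$, so $m(x,a,b)=b$. By symmetry, $m(a,b,y)=a$. This contradicts Lemma \ref{four}(ii). Hence, $<$ has no cyclic triple, and it is a linear order on $W$. From now on, signs in square brackets and gaps refer to this order.

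\item If $a<c<b$, the pattern is $\pt 00++$ or $\pt -0++$, so $[acb]=0$.

\item If $c<a<b$, there are three possibilities. If $[xab]=0$, the pattern is $\pt 0++-$, and $[cab]=0$. If $[xab]=-$, the pattern is $\pt -+++$, and $[cab]=-$. If $[xab]=+$, then in the $vx$-coloring of $\{a,b,y,c\}$, the pairs $ya,yb$ have one color and the remaining pairs have the other. By Lemma \ref{two}(c), $[cab]\neq -$. In all cases,
\begin{equation}\label{mixed}
[cab]\in\{0,[xab]\},\qquad\text{and}\qquad [cab]=-\ \text{ if and only if }\ [xab]=-.
\end{equation}

\item If $a<b<c$, the mirror image of (\ref{mixed}) holds, with $y$ in place of $x$.
\end{itemize}
A triple consisting of $x$ or $y$ and one vertex from each side has sign $0$. It follows that every blocked gap of $W$ is blocked by a triple in $W_1$ or by a triple in $W_2$.

Let $u$ be the largest vertex with $[xuw]=-$ for some $w$, and let $d$ be the smallest vertex with $[cdy]=+$ for some $c$. If $u$ or $d$ does not exist, then the first or the last gap of $W$ is free. So assume that both exist. Note that $w$ is on the side of $u$, and $c$ is on the side of $d$. We claim that $u<d$. If both lie in $Z_i$, this holds because a free gap of $W_i$ must come after $u$ and before $d$. If they lie on different sides and $d<u$, then (\ref{mixed}) and its mirror image show that both $uw$ and $cd$ are top pairs of $\{c,d,u,w\}$, which is impossible.

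Next, let $g$ be a gap of $W$ between $u$ and $d$ that is adjacent to a vertex $z\in Z_{3-i}$. We show that no triple in $W_i$ blocks $g$. By symmetry, it suffices to consider $a<b<b'$ in $W_i$, with $[abb']=-$ and with $g$ between $a$ and $b$. Then $b>u$, so $a\neq x$. Since $a<z<b$, the pair $ab$ covers $z$. Hence, the pattern of $(a,b,b',z)$, taken in this order, is $\pt -+++$. So $[zbb']=-$. This rules out $b'=y$, and (\ref{mixed}) gives $[xbb']=-$, contrary to the choice of $u$.

If the vertices from $u$ to $d$ do not all lie on one side, then some gap between $u$ and $d$ is adjacent to both sides, and this gap is free. Otherwise, they all lie in $Z_1$, say. A free gap of $W_1$ lies between $u$ and $d$, so it is a gap of $W$ adjacent to $Z_1$. No triple in $W_2$ blocks it, and therefore it is free in $W$.
\end{proof}

\section{Proofs of Theorems \ref{tree} and \ref{uncrossed}}\label{sectree}

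To divide a cluster $Q$ into two clusters, we need a partition of $Q$ that is an $x$-cut for all $x\in\overline Q$ at once. Call a cluster $Q$ \emph{tame} if, for every triple $\{a,b,c\}\subset Q$, the middle $m_x(a,b,c)$ takes at most two values as $x$ ranges over $\overline Q$.

\begin{lemma}\label{split}
Every tame cluster with at least two vertices is the disjoint union of two tame clusters.
\end{lemma}

\begin{proof}
Let $Q$ be such a cluster, and fix $v\in\overline Q$. For every $x\in\overline Q\setminus\{v\}$, the $vx$-coloring of $Q$ is defined. The \emph{type} of a pair in $Q$ is the list of its colors in all of these colorings. (If $\overline Q=\{v\}$, there is only one type.) No triple has pairs of three different types. Indeed, such a triple would have different odd pairs in two of the colorings. By Lemma \ref{two}(a), each of its vertices would then occur as a middle.

As in any coloring without rainbow triangles \cite{Ga}, the pairs of some type $\gamma$ form a connected spanning graph on $Q$. To see this, take a largest connected component of a single type. All pairs joining it to a given outside vertex would have the same type, and they would form a larger connected graph.

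Let $G$ be the graph on $Q$ formed by the pairs whose type is not $\gamma$. The edges of an induced path in $G$ all have the same type, and this type differs from $\gamma$ in some $vx$-coloring. By Lemma \ref{two}(d), $G$ has no induced path on four vertices. Seinsche \cite{Se} proved that if a graph with at least two vertices has no such path, then the graph or its complement is disconnected. Hence, $G$ is disconnected. Every component $J$ of $G$ has the following two properties with respect to $v$.

\begin{itemize}
\item[(1)] A pair in $Q\setminus J$ covers all or none of the vertices of $J$. This follows by applying Lemma \ref{two}(b) to the edges of $G$ in $J$.
\item[(2)] No pair $ab$ in $J$ covers a vertex $c\in Q\setminus J$. If $ab$ is an edge of $G$, then it is odd in $\{a,b,c\}$ in some coloring. If not, then $a$ and $b$ have a common neighbor $t$ in $G$, and Lemma \ref{two}(c) applies.
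\end{itemize}

We claim that $Q$ has a $v$-cut $(Q_1,Q_2)$ such that all pairs between $Q_1$ and $Q_2$ have type $\gamma$. Take a $v$-cut $(A,B)$ from Theorem \ref{cut}. If it does not have this property, then some edge $ab$ of $G$ has $a\in A$ and $b\in B$. Let $J$ be the component containing $ab$. By Lemma \ref{two}(a), the middle $m_v(a,b,c)$ is the same endpoint of $ab$, say $a$, for all $c\in Q\setminus J$. Since no pair in $B$ covers $a$, we get $Q\setminus J\subset A$. So no pair in $Q\setminus J$ covers $b$. By (1) and (2), $(J,Q\setminus J)$ is a $v$-cut, and it has the required property.

Let $a,b\in Q_i$, $c\in Q_{3-i}$, and $x\in\overline Q\setminus\{v\}$. In the $vx$-coloring, the triple $\{a,b,c\}$ is monochromatic or has odd pair $ab$. In both cases, Lemma \ref{two}(a) gives $m_x(a,b,c)\neq c$. Thus, no edge within $Q_i$ crosses an edge between $\overline Q$ and $Q_{3-i}$. Nor does it cross an edge within $\overline Q$, as $Q$ is a cluster, or an edge within $Q_{3-i}$, by Lemma \ref{apart}. So $Q_1$ and $Q_2$ are clusters.

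It remains to show that $Q_1$, say, is tame. Suppose that three vertices outside $Q_1$ give three different middles of a triple $\{a,b,c\}\subset Q_1$. They do not all lie in $\overline Q$, since $Q$ is tame. If they all lie in $Q_2$, replace by $v$ the one that gives the same middle as $v$. Now two of them lie in one of the clusters $\overline Q,Q_2$, and the third, $d$, lies in the other. The edge joining the first two crosses no edge within $\{a,b,c,d\}$. As $Q_1$ is a cluster, the other hypothesis of Lemma \ref{three} holds as well, and we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
For any vertex $v$, the set $V\setminus\{v\}$ is a tame cluster. Apply Lemma \ref{split} repeatedly, until only single vertices remain. This gives a rooted tree in which every non-leaf vertex has two children. Attach $v$ to the root as one more leaf. Since the complement of a cluster is a cluster, the resulting tree has the required property.
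\end{proof}

\begin{proof}[Proof of Theorem \ref{uncrossed}]
For $n\geq 4$, the nodes of $\T$ span a tree with at least two vertices. Each leaf of this smaller tree is adjacent to two leaves of $\T$. We obtain two disjoint clusters of size two, that is, two disjoint uncrossed edges. The second statement was proved in Section \ref{secdouble}.
\end{proof}

\section{Counting crossing-maximal drawings}\label{seccount}

In this section, we prove the upper bound in Theorem \ref{count}. We encode a drawing by a tree $\T$ from Theorem \ref{tree}, together with three pointers at each node. As in the enumeration of set systems in \cite{FPS}, the length of the code is bounded by a packing estimate at every scale.

Deleting a node $t$ divides $\T$ into three \emph{branches} $B,X,X'$. We identify a branch with its set of leaves, which is a cluster. For $x\in X$ and $x'\in X'$, let $\lambda_B$ be the order in which $B$ appears when $\pi_x$ is read from $x'$. This order does not depend on the choice of $x'\in X'$, because $B$ and $X'$ do not alternate in $\pi_x$, by Lemma \ref{apart}. We get the same order by reading $\pi_{x'}$ from $x$. Indeed, for any $b,b'\in B$, the edge $xx'$ is a side of the drawing $C_4$ spanned by $x,x',b,b'$. So $\lambda_B$ depends only on $B$.

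If $|B|\geq 2$, then the neighbor of $t$ in $B$ divides $B$ into two smaller branches $Y,Y'$. They do not alternate in $\pi_x$, so $\lambda_B$ is a cyclic shift of the concatenation $\lambda_Y\lambda_{Y'}$. In the same way, the rotation at a leaf is the concatenation of the orders of the two other branches at its neighbor. Hence, the tree and the cyclic shifts determine all rotations, and thus the weak isomorphism class.

The \emph{target} of a branch $B$ with $|B|\geq 2$ is the node where the paths from $t$ to the first and to the last element of $\lambda_B$ diverge. The two branches beyond a node of $B$ do not alternate in $\pi_x$. Therefore, at most two cyclic shifts have the same target. We say that $t$ \emph{reaches} a node $t'$ of $B$ if $t'$ lies on the path from $t$ to the target of $B$, possibly at its end.

\begin{lemma}\label{mutual}
Two distinct nonadjacent nodes of $\T$ cannot reach each other.
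\end{lemma}

\begin{proof}
Suppose that $t$ and $t'$ do. Let $B$ be the branch at $t$ containing $t'$, and let $X,X'$ be the other branches at $t$. Let $Y,Y'$ be the branches at $t'$ not containing $t$. Since $t$ and $t'$ are nonadjacent, there is a leaf $z$ outside $X\cup X'\cup Y\cup Y'$.

The first and the last element of $\lambda_B$ lie in $Y\cup Y'$, so this set has elements on both sides of $z$. Hence, we can choose $y\in Y$ and $y'\in Y'$ on different sides of $z$ in $\lambda_B$. Choose $x\in X$ and $x'\in X'$ in the symmetric way. In the subdrawing on $\{x,x',y,y',z\}$, the edges $xx'$ and $yy'$ are uncrossed. Moreover, $y,y'$ are not consecutive around $x$, and $x,x'$ are not consecutive around $y$.

On the other hand, of any two disjoint uncrossed edges of $C_5$ or $T_5$, one has endpoints that are consecutive around all three remaining vertices. This is clear for $C_5$. In $T_5$, one of the two edges is $12$ or $45$, and the assertion follows from (\ref{t5}).
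\end{proof}

List the nodes of each branch $B$ at $t$ in depth-first order, starting from the neighbor of $t$ and always entering the sub-branch with fewer leaves first. Ties are broken by a fixed rule. The \emph{index} of $B$ is the position of its target in this list, so it is at most $|B|-1$. A branch consisting of a single leaf has index $1$. Let $r(t)$ be the second largest of the three indices at $t$.

\begin{lemma}\label{packing}
For every $r\geq 1$, there are at most $7n/r$ nodes $t$ with $r(t)>r$.
\end{lemma}

\begin{proof}
Call these nodes \emph{heavy}. The edges of $\T$ with more than $r$ leaves on each side form a subtree $\T_r$, and every heavy node has degree at least two in $\T_r$. The tree $\T_r$ has at most $n/r$ leaves. So it has at most $n/r$ vertices of degree three, and its vertices of degree two form at most $2n/r$ paths.

Let $t_1,\ldots,t_k$ be one of these paths. Let $H_s$ be the branch at $t_s$ that is attached by an edge not in $\T_r$, so that $|H_s|\leq r$. Suppose that $t_i$ and $t_j$ are heavy, where $j\geq i+2$. The index of $H_i$ is at most $r$, so the branch at $t_i$ containing $t_j$ has index larger than $r$. The list of this branch starts with the nodes $t_s$ and the nodes of $H_s$, for $i<s<j$. There are $\sum_{i<s<j}|H_s|$ of them, and they are followed by $t_j$ and the nodes beyond it. If this sum were at most $r$, then $t_i$ would reach $t_j$ and, by symmetry, $t_j$ would reach $t_i$. By Lemma \ref{mutual}, the sum is larger than $r$.

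Suppose that the path contains $h$ heavy nodes. Taking every second one, we find at least $h/2-1$ sets of more than $r$ leaves. These sets, taken over all paths, are pairwise disjoint. Hence, the paths contain at most $2(n/r+2n/r)=6n/r$ heavy nodes in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $k(t)=\lceil\log r(t)\rceil$. By Lemma \ref{packing},
$$\sum_t k(t)=\sum_{j\geq 0}\left|\{t:r(t)>2^j\}\right|\leq 14n.$$
There are at most $4^n$ unlabelled binary trees with $n$ leaves. Fix one of them. It has $n-2$ nodes, so there are at most $2^{15n}$ choices for the numbers $k(t)$. At each node $t$, we choose a branch of largest index in at most $3$ ways, and its index in at most $n$ ways. For the other two indices, there are at most $2^{2k(t)}$ choices. The indices determine the targets. Proceeding from smaller branches to larger ones, we then have at most two choices for each of the at most $3n$ cyclic shifts. Altogether, the number of weak isomorphism classes is at most
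$$4^n\cdot 2^{15n}\cdot (3n)^n\cdot 2^{28n}\cdot 2^{3n}=2^{n\log n+O(n)}.$$
The matching lower bound was given in Section \ref{secdouble}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{count} counts unlabelled drawings. A permutation of the vertices that preserves all rotations, or reverses all of them, is determined by this alternative and by the images of two vertices. So a drawing has $O(n^2)$ symmetries, and the number of labelled crossing-maximal drawings of $K_n$ with distinct sets of crossing pairs is $2^{2n\log n+O(n)}$. In contrast, there are $2^{\Omega(n^2)}$ weak isomorphism classes of arbitrary simple drawings of $K_n$ \cite{PT}.

Let $M(n)$ be the number of classes in Theorem \ref{count}. We have shown that $(M(n)/n!)^{1/n}$ lies between two positive constants, and we made no attempt to optimize them. Does this sequence converge, and if so, what is its limit? One obstacle to an exact count is that the tree in Theorem \ref{tree} is far from unique. For $C_n$, every plane binary tree whose leaves appear in the order $1,\ldots,n$ will do.

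\end{document}
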